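# The smallest rational surfaces violating Kawamata–Viehweg vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascini and Tanaka showed that Kawamata–Viehweg vanishing fails in characteristic $p$ on a smooth rational surface of Picard number $p^2+p+2$. We show that, over every algebraically closed field of positive characteristic, it already fails on one of Picard number at most $11$. This is optimal for every $p\ge 7$. Over an arbitrary field we obtain Picard number $O(\log p)$. We also construct a smooth rational surface over $\mathbb Z$ whose reductions violate the vanishing theorem for a set of primes of positive density.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$. By a *counterexample* over $k$ we mean a triple $(X,\Delta,D)$ such that:

- $X$ is a smooth projective rational surface over $k$;
- $\Delta\ge0$ is a $\mathbb Q$-divisor and $(X,\Delta)$ is klt;
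- $D$ is a Cartier divisor and $D-(K_X+\Delta)$ is nef and big;
- $H^1(X,\mathcal O_X(D))\neq0$.

### Previous results

Cascini and Tanaka [CT] proved that counterexamples exist over every field of positive characteristic. Their smallest surface is the blow-up of $\mathbb P^2$ at all its $\mathbb F_p$-points, which has Picard number $\rho=p^2+p+2$.

Smaller examples were later found in two characteristics. The log del Pezzo surface of Bernasconi [B] has a resolution with $\rho=11$ for $p=3$. That of Arvidsson, Bernasconi and Lacini [ABL] has one with $\rho=12$ for $p=5$. Bernasconi remarks that his construction has an analogue for larger $p$; its resolution has $\rho=3p+2$. To my knowledge, the Picard number tends to infinity with $p$ in all earlier constructions.

In the other direction, vanishing holds on smooth del Pezzo surfaces [CT] and, for $p>5$, on surfaces of del Pezzo type [ABL]. Kawakami [K] proved more general liftability and vanishing theorems. See [YZ] for recent work.

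### New results

**Theorem 1.** *Let $k$ be algebraically closed of characteristic $p>0$.*

*(a) There is a counterexample over $k$ with $\rho(X)=11$ if $p\ge5$, with $\rho(X)=10$ if $p=3$, and with $\rho(X)=8$ if $p=2$. In each case $\Delta$ has simple normal crossing (snc) support, $D-(K_X+\Delta)$ is ample, and $h^1(X,\mathcal O_X(D))=1$.*

*(b) If $p\ge7$, there is no counterexample with $\rho(X)\le10$.*

*Thus, for every $p\ge7$, the least Picard number of a smooth rational surface violating Kawamata–Viehweg vanishing is exactly $11$.*

**Theorem 2.** *(a) There is an absolute constant $c$ such that over every field of characteristic $p$ there is a counterexample of geometric Picard number at most $c\log p$.*

*(b) There are two smooth projective surfaces $\mathcal X_2,\mathcal X_3$ over $\mathbb Z$, with rational fibres of Picard number $12$, with the following property. If $p\ge11$, $n\in\{2,3\}$ and $np\equiv\pm1\pmod 7$, then $\mathcal X_n\otimes k$ carries a counterexample for every field $k$ of characteristic $p$.*

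The main new result is Theorem 1(a) for $p\ge3$; the value $8$ for $p=2$ is that of [CT]. Part (b) is a short deduction from theorems of Kawakami and Hara. I do not determine the exact minimum for $p=2,3,5$.

### The idea

This paragraph is motivation only. Let $V$ be a rank two bundle on a curve $B$ that is stable but has unstable Frobenius pull-back, as in Gieseker's examples [G]. On $Y=\mathbb P(V)$ the divisor $-K_{Y/B}$ is big, and its negative part is $\frac1p\Gamma$ for an inseparable multisection $\Gamma$. Yet $H^1(Y,K_{Y/B})\ne0$. Taking $B$ to be an orbifold line, with points of orders $2,2,2,3$, gives a rational surface whose resolution has a Picard number independent of $p$.

Inseparable multisections were used in [KM, §9], [X] and [B]. The relation between Frobenius-destabilised bundles and rational functions with prescribed ramification is due to Mochizuki and Osserman; see [O]. The proof below works directly with such functions and uses neither bundles nor orbifolds.

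## 2. Two standard lemmas

In this section $X$ is a smooth projective surface over an algebraically closed field.

**Lemma 3.** *Let $P$ be a nef and big $\mathbb Q$-divisor. Only finitely many curves $C$ satisfy $P\cdot C=0$. There is an effective $\mathbb Q$-divisor $W$ supported on them such that $P-\varepsilon W$ is ample for all small rational $\varepsilon>0$.*

*Proof.* Write $P\sim_{\mathbb Q}A+B$ with $A$ ample and $B\geq0$. Every curve orthogonal to $P$ is a component of $B$. By the Hodge index theorem these curves have negative definite intersection matrix. So there is an effective $W$ supported on them with $W\cdot C=-1$ for each of them.

For small $\varepsilon$, the divisor $P-\varepsilon W$ has positive square and positive degree on each component of $B$. It has positive degree on every other curve because $A-\varepsilon W$ is ample. Apply the Nakai–Moishezon criterion. ∎

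**Lemma 4.** *Let $C$ be a smooth curve through $x\in X$, and let $\Theta\ge0$ be a $\mathbb Q$-divisor not containing $C$. If $(\Theta\cdot C)_x<1$ and $0\le b<1$, then $(X,bC+\Theta)$ is klt at $x$.*

*Proof.* We first show that $(X,C+\Theta)$ is log canonical at $x$ whenever $(\Theta\cdot C)_x\le1$. Put $\mu=\operatorname{mult}_x\Theta\le1$ and blow up $x$. The crepant boundary is $C'+\Theta'+\mu E$.

At $C'\cap E$, the local intersection number of $\Theta'+\mu E$ with $C'$ is at most $1$. At any other point of $E$, the boundary is at most $E+\Theta'$, and $\Theta'\cdot E\le1$. So the hypothesis is reproduced at every point of $E$. By induction, every divisor over $x$ has coefficient at most $1$.

It follows that $(X,\lambda(bC+\Theta))$ is log canonical at $x$ for some $\lambda>1$. Since $X$ is smooth, the lemma follows. ∎

## 3. Rational functions with prescribed ramification

The Schubert calculus argument in the next lemma is classical; compare [EH] and [O].

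**Lemma 5.** *Let $s_1,\dots,s_r\in\mathbb P^1(k)$ be distinct. Let $d,a_1,\dots,a_r$ be integers with*
$$1\le a_i\le d<p,\qquad \sum_i(a_i-1)=2d-2 .$$
*Assume that $k$ is algebraically closed or that $r=3$. Then there is a $k$-morphism $f:\mathbb P^1\to\mathbb P^1$ of degree $d$ that has ramification index $a_i$ at $s_i$ and is unramified elsewhere. If $r=3$, the three points $f(s_i)$ are distinct.*

*Proof.* Let $V$ be the space of binary forms of degree $d$. Let $V_i\subset V$ be the subspace of forms vanishing to order at least $a_i$ at $s_i$, so that $\dim V_i=d+1-a_i$. We first find a two-dimensional subspace $U\subset V$ with $U\cap V_i\ne0$ for all $i$.

Suppose $k$ is algebraically closed. The condition $U\cap V_i\neq0$ defines a special Schubert variety of codimension $a_i-1$ in the $(2d-2)$-dimensional Grassmannian $\mathrm{Gr}(2,V)$. By Pieri's formula [F, §14.7], the product of these classes has degree equal to the number of semistandard tableaux of shape $(d-1,d-1)$ and content $(a_1-1,\dots,a_r-1)$.

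Such a tableau exists. Write the entries in weakly increasing order, filling the first row and then the second. The columns increase strictly because no entry occurs more than $d-1$ times. So the Schubert varieties have a common point $U$.

Suppose instead that $r=3$. Then $\sum\dim V_i=d+2$, so there is a nontrivial relation $u_1+u_2+u_3=0$ with $u_i\in V_i$. Since $a_1+a_2+a_3=2d+1$, any two of the $a_i$ have sum greater than $d$. Hence the $V_i$ meet pairwise in $0$. The $u_i$ are therefore all nonzero and span the required $U$.

In either case, let $b$ be the degree of the base divisor of the pencil $U$, and let $b_i$ be its multiplicity at $s_i$. The pencil defines a map $f$ of degree $d-b<p$, which is therefore separable and tame. Its ramification index $e_i$ at $s_i$ satisfies $b_i+e_i\ge a_i$. The Hurwitz formula gives
$$2(d-b)-2\ \ge\ \sum_i(e_i-1)\ \ge\ 2d-2-b .$$
So $b=0$, each $e_i$ equals $a_i$, and there is no other ramification. If $r=3$, two of the $s_i$ cannot have the same image, because their indices add up to more than $d$. ∎

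## 4. The construction

Let $\theta=n/m\in(0,1)$ be in lowest terms. Start with the list $\frac01<\frac11$. Repeatedly insert the mediant $\frac{\alpha+\alpha'}{\beta+\beta'}$ between the two consecutive fractions $\frac\alpha\beta<\theta<\frac{\alpha'}{\beta'}$, until $\theta$ appears. Let $S(\theta)$ be one plus the number of insertions. For example,
$$S(\tfrac12)=2,\qquad S(\tfrac13)=3,\qquad S(\tfrac27)=S(\tfrac37)=5 .$$
The inserted denominators increase strictly, so $S(\theta)\le m$.

Every fraction $\alpha/\beta\ne\theta$ in the final list satisfies
$$\beta\le m-1,\qquad \frac1m\le|\alpha-\theta\beta|<1 . \tag{1}$$
For the last inequality, note that $\alpha-\theta\beta$ starts with the values $-\theta$ and $1-\theta$. Each new value is the sum of two earlier values of opposite signs.

**Proposition 6.** *Let $k$ be perfect of characteristic $p$, and let $s_1,\dots,s_r\in\mathbb P^1(k)$ be distinct. Let $f:\mathbb P^1\to\mathbb P^1$ be a $k$-morphism of degree $d<p$ that has ramification index $a_i\geq1$ at $s_i$ and is unramified elsewhere. Let $\theta_i=n_i/m_i\in(0,1)$ be in lowest terms, and put $j_i=|a_im_i-n_ip|$. Assume that*
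$$j_i(m_i-1)<p\ \text{ for all } i,\qquad \kappa:=r-2-\sum_i\frac{j_i}{m_i}>0 . \tag{2}$$
*Then there is a counterexample $(X,\Delta,D)$ over $k$ in which $X$ is obtained from $\mathbb P^1\times\mathbb P^1$ by $\sum_iS(\theta_i)$ blow-ups at $k$-points. The divisor $D-(K_X+\Delta)$ is ample and $h^1(X,\mathcal O_X(D))=1$. If all $j_i\le1$, then $\Delta$ has snc support.*

*Proof.* All the objects below are defined over $k$, and their properties may be checked over $\bar k$.

**Step 1. The surface.** Give $\mathbb P^1\times\mathbb P^1$ coordinates $(x,t)$. Let $H$ and $F$ be the classes of $\{x=\mathrm{const}\}$ and $\{t=\mathrm{const}\}$. We use the same letters for their pull-backs. "Fibre" always means a fibre of $t$.

Put $Q_i=(f(s_i),s_i^p)$. These points lie in distinct fibres. Choose projective coordinates $x_i,t_i$ on the two factors that vanish at $Q_i$. On any blow-up, label a component $C$ of the fibre $t_i=0$ by
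$$(\alpha_C,\beta_C)=(\operatorname{ord}_Cx_i,\ \operatorname{ord}_Ct_i),$$
and call $\alpha_C/\beta_C$ its slope.

Blow up $Q_i$. The fibre now has two components, labelled $(0,1)$ and $(1,1)$. Blowing up a node of the fibre creates a component whose label is the sum of the two adjacent labels. Blow up nodes as in the definition of $S(\theta_i)$, until a curve $E_i$ with label $(n_i,m_i)$ appears.

Doing this for all $i$ gives $X$. The $i$-th special fibre is a chain of smooth rational curves ordered by slope, and $E_i$ is a $(-1)$-curve. Let $\mathcal C$ be the set of components of special fibres other than $E_1,\dots,E_r$.

Below, $\sum_C$ runs over all components of all special fibres. Inside such a sum, $(\alpha,\beta)$ is the label of $C$, and $a,\theta,m,j$ are the data of the fibre containing $C$. Each special fibre is $\sum\beta C$, summed over its own components, and
$$K_X\sim-2H-2F+\sum_C(\alpha+\beta-1)C . \tag{3}$$

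**Step 2. The divisor $D$.** Put
$$D=(r-2)F-E_1-\dots-E_r .$$
Then $D^2=-r$ and $D\cdot K_X=4-r$, so $\chi(\mathcal O_X(D))=-1$ by Riemann–Roch.

A section of $D$ is a section of $\mathcal O_{\mathbb P^1}(r-2)$ vanishing at $r$ points, so $h^0(D)=0$. Also $h^2(D)=h^0(K_X-D)=0$, because $F\cdot(K_X-D)=-2$. Hence $h^1(D)=1$.

**Step 3. The curve $\Gamma$.** Let $\Gamma_0\subset \mathbb P^1\times\mathbb P^1$ be the image of $s\mapsto(f(s),s^p)$. This map is injective on geometric points and is an immersion away from the $s_i$. So $\Gamma_0\sim pH+dF$, and $\Gamma_0$ is smooth away from the $Q_i$.

At $Q_i$ it has a single branch, along which $(x_i,t_i)$ vanish to orders $(a_i,p)$. Raising $x_i\circ f$ to the $p$-th power shows that its local equation is $x_i^p=t_i^{a_i}w(t_i)$, with $w(0)\ne0$.

This equation vanishes along a component $C$ to order $\min(p\alpha,a\beta)$. There is no cancellation when $p\alpha=a\beta$, since $x_i^p/t_i^{a_i}$ is then nonconstant on $C$. So the strict transform $\Gamma\subset X$ satisfies
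$$\Gamma\sim pH+dF-\sum_C\min(p\alpha,a\beta)\,C.$$
Now use $2\min(u,v)=u+v-|u-v|$ and the Hurwitz formula $\sum a_i=2d-2+r$. This gives
$$2\Gamma\sim 2pH-(r-2)F+\sum_C\bigl(|p\alpha-a\beta|-p\alpha\bigr)C . \tag{4}$$

We next locate the unique point $y_i$ of $\Gamma$ in the $i$-th special fibre. Let $C$ be a neighbour of $E_i$, with label $(\alpha,\beta)$. The blow-up chart at $C\cap E_i$ has coordinates $u,v$ with
$$C=\{u=0\},\quad E_i=\{v=0\},\quad x_i=u^\alpha v^{n_i},\quad t_i=u^\beta v^{m_i},$$
and $|\alpha m_i-\beta n_i|=1$. The orders of $u$ and $v$ along the branch of $\Gamma$ are therefore determined by
$$(a_i,p)=\operatorname{ord}(u)\,(\alpha,\beta)+\operatorname{ord}(v)\,(n_i,m_i).$$

- Suppose $j_i=0$. Then $(a_i,p)=(n_i,m_i)$, so $\operatorname{ord}(u)=0$ and $\operatorname{ord}(v)=1$. Thus $\Gamma$ is smooth at $y_i$, and no member of $\mathcal C$ passes through $y_i$.

- Suppose $j_i>0$. By (2),
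$$0<\Bigl|\frac{a_i}p-\theta_i\Bigr|=\frac{j_i}{m_ip}<\frac1{m_i(m_i-1)}.$$
By (1), $a_i/p$ then lies strictly between $\theta_i$ and the slope of one neighbour $C_i$ of $E_i$. In that chart both orders are positive and $\operatorname{ord}(u)=j_i$. So $y_i=C_i\cap E_i$, the curve $C_i$ is the only member of $\mathcal C$ through $y_i$, and
$$(\Gamma\cdot C_i)_{y_i}=j_i . \tag{5}$$

In particular, if all $j_i\le1$, then $\Gamma$ is smooth and $\Gamma+\sum_{C\in\mathcal C}C$ is snc.

**Step 4. An isotropic class.** Put
$$\Lambda=2H+\sum_C\bigl(|\alpha-\theta\beta|-\alpha\bigr)C .$$
We claim that
$$\Lambda\cdot F=2,\qquad \Lambda\cdot C=0\ \ (C\in\mathcal C),\qquad \Lambda^2=0 . \tag{6}$$

The first equality is clear. For the second, work in the $i$-th special fibre, where the following hold.

- The divisor $\sum\beta C$ has degree $0$ on every component.
- The class $H$ has degree $1$ on the component $(0,1)$ and degree $0$ on the others.
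- The divisor $\sum\alpha C$ has degree $1$ on $(0,1)$, degree $-1$ on $(1,1)$, and degree $0$ on the others.

The last statement follows by considering $\operatorname{div}(x_i)$. Its horizontal zero meets only the component $(1,1)$, and its horizontal pole meets only $(0,1)$, both transversally.

If $C$ has slope less than $\theta_i$, the coefficients of $C$ and its neighbours in $\Lambda$ are given by $\theta\beta-2\alpha$. If $C$ has slope greater than $\theta_i$, they are given by $-\theta\beta$. In both cases the three facts above give $\Lambda\cdot C=0$.

It follows that $\Lambda\cdot E_i=2/m_i$. Also $\Lambda\cdot H=\sum\theta_i$, and $E_i$ has coefficient $-n_i$ in $\Lambda$. So
$$\Lambda^2=2\sum_i\theta_i-\sum_i\frac{2n_i}{m_i}=0,$$
which proves (6).

**Step 5. The boundary.** Put $G=\sum_Cg_CC$, where
$$g_C=\frac12\Bigl(p|\alpha-\theta\beta|-|p\alpha-a\beta|+\frac jm\beta\Bigr).$$
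Since $|a-p\theta|=j/m$, we have $g_{E_i}=0$, and the triangle inequality gives $0\le g_C\le j\beta/m$. For $C\in\mathcal C$, (1) and (2) then give
$$0\le\frac{g_C}p\le\frac{j(m-1)}{mp}<\frac1m\le|\alpha-\theta\beta|<1 . \tag{7}$$

By the definition of $\kappa$, we have $(r-2)F\sim_{\mathbb Q}\kappa F+\sum_C\frac jm\beta\, C$. So (4) can be rewritten as
$$p\Lambda\sim_{\mathbb Q}2(\Gamma+G)+\kappa F . \tag{8}$$
From (3) and $rF\sim\sum_C\beta C$ we get
$$D-K_X\sim 2H+\sum_C(1-\alpha)C-\sum_iE_i=\Lambda+\sum_{C\in\mathcal C}\bigl(1-|\alpha-\theta\beta|\bigr)C . \tag{9}$$

Define
$$P=\frac{\Gamma+G+\kappa F}{p},\qquad
\Delta_0=\frac1p\Gamma+\sum_{C\in\mathcal C}\Bigl(1-|\alpha-\theta\beta|+\frac{g_C}p\Bigr)C .$$
Then (8) and (9) give
$$D-(K_X+\Delta_0)\sim_{\mathbb Q}P .$$

By (7), all coefficients of $\Delta_0$ lie in $(0,1)$. Its support is snc except possibly at the points $y_i$ with $j_i\ge2$. At such a point, (5) and (2) give $(\frac1p\Gamma\cdot C_i)_{y_i}=j_i/p<1$, so Lemma 4 applies. Hence $(X,\Delta_0)$ is klt.

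**Step 6. Positivity.** By (8), $P\sim_{\mathbb Q}\frac12\Lambda+\frac\kappa{2p}F$. So (6) gives
$$P\cdot F=1,\qquad P\cdot C=0\ \ (C\in\mathcal C),\qquad P\cdot E_i=\frac1{m_i},\qquad P^2=\frac\kappa p>0 .$$
Intersecting $pP=\Gamma+G+\kappa F$ with $P$ gives $\kappa=P\cdot\Gamma+\kappa$. Thus $P\cdot\Gamma=0$. Any horizontal curve $Z\ne\Gamma$ satisfies $pP\cdot Z\ge\kappa F\cdot Z>0$.

So $P$ is nef and big, and the curves orthogonal to it are exactly the components of $\Delta_0$. Take $W$ as in Lemma 3 and put $\Delta=\Delta_0+\varepsilon W$ for small rational $\varepsilon>0$. Then $(X,\Delta)$ is klt, $\Delta$ has the same support as $\Delta_0$, and $D-(K_X+\Delta)$ is ample. ∎

## 5. Proof of Theorem 1

### Part (a)

Let $p\ge5$. Take $r=4$, any four distinct points $s_i$, and
$$(\theta_1,\theta_2,\theta_3,\theta_4)=\Bigl(\frac12,\frac12,\frac12,\frac13\Bigr),\qquad
a_1=a_2=\frac{p-1}2,\quad a_3=\frac{p\pm1}2,\quad a_4=\frac{p\pm1}3 .$$
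Choose the sign in $a_4$ to make it an integer. Then choose the sign in $a_3$ to make $\sum a_i$ even, and define $d$ by $\sum a_i=2d+2$.

We have $2\le a_4\le a_1=a_2\le a_3$. Since $\sum a_i\le2p-1$, we get $d<p$. Since
$$2d-a_3=a_1+a_2+a_4-2\ge p-1\ge a_3,$$
we get $a_i\le d$ for all $i$. So Lemma 5 provides $f$.

All $j_i$ equal $1$, so $j_i(m_i-1)\le2<p$, and
$$\kappa=2-\frac12-\frac12-\frac12-\frac13=\frac16>0 .$$
Proposition 6 gives a counterexample with $\rho(X)=2+(2+2+2+3)=11$.

For $p=2,3$, take $r=3$, $f(s)=s$ and $a_1=a_2=a_3=1$.

- For $p=3$, take $(\theta_i)=(\frac12,\frac13,\frac13)$. Then $(j_i)=(1,0,0)$, $\kappa=\frac12$ and $\rho(X)=10$.
- For $p=2$, take $(\theta_i)=(\frac12,\frac12,\frac12)$. Then all $j_i=0$, $\kappa=1$ and $\rho(X)=8$.

In every case $j_i\le1$, so $\Delta$ has snc support. ∎

### Part (b)

We use two published results. In both, $X$ is a smooth projective surface over an algebraically closed field $k$ of characteristic $p$, and $Z$ is a reduced snc divisor on $X$.

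- **Kawakami** [K, Theorem 1.3]. If $p>5$ and $K_X+Z$ has Iitaka dimension $-\infty$, then $(X,Z)$ lifts to the Witt ring $W(k)$, and hence to $W_2(k)$.
- **Hara** [H, Corollary 3.8]. Suppose $p>2$ and $(X,Z)$ lifts to $W_2(k)$. If $A$ is an ample $\mathbb Q$-divisor whose fractional part is supported on $Z$, then $H^1(X,\mathcal O_X(K_X+\lceil A\rceil))=0$.

Let $p\ge7$, and let $X$ be a smooth projective rational surface with $\rho(X)\le10$. Let $D$ be Cartier, and suppose that
$$L:=D-K_X=M+\Delta,$$
with $M$ nef and big, $\Delta\ge0$ and $\lfloor\Delta\rfloor=0$. This includes the klt case. We show that $H^1(X,\mathcal O_X(D))=0$.

Let $L=P+N$ be the Zariski decomposition. Since $L$ is big, $P$ is nef and big.

*First, $\lfloor N\rfloor=0$.* Write $N-\Delta=N_1-N_2$, with $N_1,N_2$ effective and without common components. Then $M=P+N_1-N_2$, and $N_1$ is supported on $N$. So
$$0\le M\cdot N_1=N_1^2-N_1\cdot N_2\le N_1^2 .$$
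Negative definiteness forces $N_1=0$. Hence $N\le\Delta$.

*Second, $P\cdot K_X<0$.* We have $K_X^2=10-\rho(X)\ge0$ and $h^0(2K_X)=0$. Riemann–Roch gives $h^0(-K_X)\ge K_X^2+1>0$, so $P\cdot K_X\le0$. Since $K_X\not\equiv0$, equality would imply $K_X^2<0$ by the Hodge index theorem.

*Third, the reduced sum $Z$ of the curves orthogonal to $P$ is snc.* For every nonzero reduced $Z'\le Z$ we have $P\cdot(K_X+Z')<0$. So $h^2(-Z')=h^0(K_X+Z')=0$. As $H^1(X,\mathcal O_X)=0$, it follows that $H^1(Z',\mathcal O_{Z'})=0$.

Thus every connected subcurve of $Z$ has arithmetic genus $0$. Apply this to subcurves with one, two and three components. It shows that the components are smooth, that any two have intersection number at most $1$, and that no three pass through one point.

Finally, $P\cdot(K_X+Z)<0$, so $K_X+Z$ has Iitaka dimension $-\infty$. By Kawakami's theorem, $(X,Z)$ lifts to $W_2(k)$. Take $W$ as in Lemma 3. For small $\varepsilon>0$, the divisor
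$$A=P-\varepsilon W=L-(N+\varepsilon W)$$
is ample, has fractional part supported on $Z$, and satisfies $\lceil A\rceil=L$. Hara's theorem gives $H^1(X,\mathcal O_X(K_X+L))=0$. ∎

## 6. Proof of Theorem 2

A counterexample over $\mathbb F_p$ remains one after any extension of the ground field, so we work over $\mathbb F_p$. Let $p\ge5$.

**Claim.** *Let $n/m\in(\frac16,\frac12)$ be in lowest terms, and let $j$ be the distance from $np$ to $m\mathbb Z$. Suppose that $j<m/6$ and $j(m-1)<p$. Then there is a counterexample over $\mathbb F_p$ with $\rho(X)=7+S(n/m)$.*

*Proof.* Take $r=3$, $(s_i)=(0,1,\infty)$ and $(\theta_i)=(\frac12,\frac13,\frac nm)$. Let $a_2$ and $a_3$ be the integers nearest to $p/3$ and $np/m$. Choose $a_1=(p\pm1)/2$ so that $a_1+a_2+a_3$ is odd, and write this sum as $2d+1$. Then $(j_i)=(1,1,j)$ and
$$\sum_i|a_i-p\theta_i|=\frac12+\frac13+\frac jm<1 . \tag{10}$$
So (2) holds.

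The numbers $\theta_1,\theta_2,\theta_3$ satisfy the triangle inequalities. By (10), the three odd integers $a_1+a_2+a_3-2a_i$ are therefore greater than $-1$, and so are at least $1$. This gives $a_i\le d$ for all $i$, and hence also $a_i\ge1$. Moreover $2d+1<\frac43p+1$, so $d<p$. Now apply Lemma 5 with $r=3$, and then Proposition 6. ∎

**Part (b).** Apply the Claim with $m=7$, $n\in\{2,3\}$ and $j=1$. It gives $\rho(X)=12$.

By Lemma 5 the three points $f(s_i)$ are distinct, so we may arrange that $f$ fixes $0,1,\infty$. Then the $Q_i$ are $(0,0)$, $(1,1)$ and $(\infty,\infty)$. All later centres are nodes of fibres, in a pattern that depends only on $n$. Performing the same blow-ups along sections of $\mathbb P^1_{\mathbb Z}\times_{\mathbb Z}\mathbb P^1_{\mathbb Z}$ gives $\mathcal X_n$. ∎

**Part (a).** By [CT], we may disregard finitely many primes. Let $\ell\ge7$ be the least prime not dividing $p(p^2-1)$. The product of all primes below $\ell$ divides $30p(p^2-1)$. Chebyshev's estimate therefore gives $\ell=O(\log p)$, and we may assume that $\ell^2<p$.

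Put $h=\lfloor\ell/6\rfloor$ and $I=\{\pm1,\dots,\pm h\}\subset\mathbb F_\ell$. The sum of the squares of the elements of $I$ is $h(h+1)(2h+1)/3$, which is nonzero in $\mathbb F_\ell$. Since $p^2\not\equiv1\pmod\ell$, it follows that $p^{-1}I\ne I$.

So there is a nonzero residue $n\notin I$ with $np\in I$. Changing its sign if necessary, we represent it by an integer with $\ell/6<n<\ell/2$. The Claim applies with $m=\ell$ and gives
$$\rho(X)=7+S(n/\ell)\le7+\ell=O(\log p).\qquad∎$$

## References

[ABL] E. Arvidsson, F. Bernasconi, J. Lacini, *On the Kawamata–Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic*, Compos. Math. 158 (2022).

[B] F. Bernasconi, *Kawamata–Viehweg vanishing fails for log del Pezzo surfaces in characteristic 3*, J. Pure Appl. Algebra 225 (2021).

[CT] P. Cascini, H. Tanaka, *Smooth rational surfaces violating Kawamata–Viehweg vanishing*, Eur. J. Math. 4 (2018).

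[EH] D. Eisenbud, J. Harris, *Divisors on general curves and cuspidal rational curves*, Invent. Math. 74 (1983).

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[G] D. Gieseker, *Stable vector bundles and the Frobenius morphism*, Ann. Sci. École Norm. Sup. 6 (1973).

[H] N. Hara, *A characterization of rational singularities in terms of injectivity of Frobenius maps*, Amer. J. Math. 120 (1998).

[K] T. Kawakami, *Bogomolov–Sommese vanishing and liftability for surface pairs in positive characteristic*, Adv. Math. 409 (2022).

[KM] S. Keel, J. McKernan, *Rational curves on quasi-projective surfaces*, Mem. Amer. Math. Soc. 140 (1999).

[O] B. Osserman, *Rational functions with given ramification in characteristic $p$*, Compos. Math. 142 (2006); and *Mochizuki's crys-stable bundles: a lexicon and applications*, Publ. RIMS 43 (2007).

[X] Q. Xie, *Counterexamples to the Kawamata–Viehweg vanishing on ruled surfaces in positive characteristic*, J. Algebra 324 (2010).

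[YZ] F. Ye, Z. Zhu, *On vanishing theorems and Bogomolov's inequality on surfaces in positive characteristic*, arXiv:2603.06975.
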